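\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsfonts, amsthm}
\usepackage{hyperref}
\usepackage[left=3cm, right=3cm, bottom=4cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{maintheorem}{Theorem}
\newtheorem{maintheoremb}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\e}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Pol}{\mathbb{P}}
\newcommand{\OG}{\mathbb{O}}
\newcommand{\COG}{\overline{\mathbb{O}}}
\newcommand{\LI}{\mathbb{L}}
\newcommand{\CL}{\overline{\mathbb{L}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\qi}{\mathbf{i}}
\DeclareMathOperator{\supp}{supp}

\title[A sharp logarithmic bound for generalized entropy]{A sharp logarithmic bound for the generalized entropy of diffeomorphisms with unbounded action on homology}
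\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The entropy conjecture bounds the complexity of a map from below by its action on homology, but it gives no information when this action grows polynomially. We show that the optimal bound forced by an unbounded action on homology is logarithmic, even for $C^\infty$ diffeomorphisms. More precisely, a linearly invariant order of growth is the generalized entropy of a $C^\infty$ diffeomorphism of $S^3\times S^3$ isotopic to $(x,y)\mapsto(x,xy)$ if and only if it is at least $[\log n]$. In particular, a $C^\infty$ diffeomorphism with unbounded action on homology can have zero polynomial entropy, which answers a question of Cantat and Paris-Romaskevich. Every quasi-unipotent Jordan form appears in the homology of such a diffeomorphism. The main tool is a theorem that makes a class of continuous skew products smooth by a topological conjugacy.
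\end{abstract}

\maketitle

\noindent
Keywords: Generalized entropy, Polynomial entropy, Entropy conjecture, Smooth realization.

\medskip
\noindent
2020 Mathematics subject classification: 37B40, 37C05, 37C15, 37C55

\section{Introduction}

How much complexity does topology force upon a dynamical system? In the exponential scale, the expected answer is the entropy conjecture of M. Shub \cite{Sh74}: the topological entropy $h(f)$ of a diffeomorphism of a closed manifold $M$ is at least the logarithm of the spectral radius of the map $f_*$ induced on $H_*(M,\R)$. A. Manning \cite{Ma75} proved the inequality for the first homology group and any continuous map, and Y. Yomdin \cite{Yo87} proved it in full for $C^\infty$ maps. For non-invertible $C^1$ maps, a counterexample is announced in \cite{Op26}. The inequality is empty when the spectral radius is one. The action on homology may nevertheless be unbounded in this case, because $\|f^n_*\|$ grows like $n^{J(f)}$, where $J(f)+1$ is the size of the largest Jordan block of $f_*$. This already happens for Morse-Smale diffeomorphisms, see \cite{ShSu75}.

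Several invariants measure the complexity of maps with zero entropy. Among them are the slow entropy of A. Katok and J. P. Thouvenot \cite{KaTh97} and the polynomial entropy $h_{pol}(f)$ of J. P. Marco \cite{Ma13}. The generalized entropy $o(f)$ of J. Correa and E. Pujals \cite{CoPu21} is finer, since it retains the whole order of growth of the number of distinguishable orbits. J. Correa and H. de Paula \cite{CoPa22} proved that a Morse-Smale diffeomorphism of a surface has $o(f)=[n^L]$ for an explicit integer $L$. They compared this with the homeomorphisms of L. Hauseux and F. Le Roux \cite{HaRo19}, whose polynomial entropy takes every value in $[2,\infty]$, and asked whether differentiability accounts for the difference. Further flexibility results for homeomorphisms are in \cite{CoPa23} and \cite{CoLa26}, and the slow entropy of some Anosov-Katok diffeomorphisms is computed in \cite{BaKuWe21}.

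Two earlier works on the relation between these invariants and homology are our starting point. Correa and Pujals \cite{CoPu21} raised the problem of describing the maps with spectral radius one. They proved the analogue of Manning's theorem: a Jordan block of size $k+1$ in the \emph{first} homology group implies $o(f)\geq[n^k]$. S. Cantat and O. Paris-Romaskevich \cite{CaPa21} gave a lower bound for $h_{pol}(f)$ in terms of the fundamental group. They observed that the error terms in Yomdin's proof are too large for the polynomial scale, and asked the following question \cite[Section 2]{CaPa21}.

\medskip
\emph{If $f$ is a $C^\infty$ diffeomorphism of a compact manifold and $\|f^n_*\|$ is unbounded, is $h_{pol}(f)$ positive?}
\medskip

We show that the answer is no, and we determine what the correct lower bound is. Let us identify $S^3$ with the group of unit quaternions and, for $\nu\in\Z$, consider the shear
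\[\tau_\nu:S^3\times S^3\to S^3\times S^3,\qquad \tau_\nu(x,y)=(x,x^\nu y).\]
It acts on $H_3(S^3\times S^3,\Z)=\Z^2$ by the matrix $\left(\begin{smallmatrix}1&0\\ \nu&1\end{smallmatrix}\right)$. Following \cite{CoPa23}, we denote by $\LI$ the set of linearly invariant orders of growth, which are those with $[a(2n)]=[a(n)]$, and by $\CL$ the set of suprema of countable subsets of $\LI$. For instance, $[\log\log n]$, $[\log n]$, $[n^t]$ and $[n^t\log n]$ belong to $\LI$, and the supremum $\sup(\Pol)$ of the polynomial orders belongs to $\CL$.

\begin{maintheorem}\label{TeoLog}
Let $\nu\neq0$ and $o\in\CL$. There exists a $C^\infty$ diffeomorphism $f$ of $S^3\times S^3$, isotopic to $\tau_\nu$ and with $o(f)=o$, if and only if $o\geq[\log n]$. In the isotopy class of the identity, every $o\in\CL$ is the generalized entropy of a $C^\infty$ diffeomorphism.
\end{maintheorem}

The inequality $o(f)\geq[\log n]$ is elementary, and it holds for every homeomorphism of a closed manifold with unbounded action on homology (lemma \ref{LemLow}). The content of the theorem is that this bound is attained. By contrast, the same matrix acting on the torus $S^1\times S^1$ forces $o(f)\geq[n]$.

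\begin{corollary}\label{CorZero}
In every dimension at least $6$, there exists a $C^\infty$ diffeomorphism $f$ of a closed manifold such that $\|f_*^n\|$ grows linearly and $o(f)=[\log n]$. In particular, $h_{pol}(f)=0$. No homeomorphism with unbounded action on homology has smaller generalized entropy.
\end{corollary}

Maps with zero polynomial entropy that are not equicontinuous were constructed in \cite{ArCaMo17} on compact metric spaces, and in \cite{CaPa21} and \cite{CoPu21} on manifolds. The latter examples have bounded action on homology.

One could hope that large Jordan blocks, at least, force positive polynomial entropy. They do not. The only restriction on the Jordan blocks is the one that Yomdin's theorem already imposes on every map with zero topological entropy.

\begin{corollary}\label{CorJordan}
For a square matrix $U$ with rational entries, the following are equivalent.
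\begin{enumerate}
\item Every eigenvalue of $U$ is a root of unity.
\item There is a $C^\infty$ diffeomorphism $f$ of a closed simply connected manifold $M$, with $h_{pol}(f)=0$, such that $U$ is a direct summand of the action of $f$ on $H_*(M,\Q)$.
\end{enumerate}
In (2), $f$ can be chosen with $o(f)\leq[(\log n)^k]$ for some $k$.
\end{corollary}

Theorem \ref{TeoLog} is also a smooth realization result, of the kind asked for in \cite{CoPu21}. It covers all the orders of growth that are realized by homeomorphisms in \cite{CoPa23}. In our examples every point is recurrent, so they do not address the question of \cite{CoPa22} for maps with finite non-wandering set.

\begin{corollary}\label{CorFlex}
For every $\nu\in\Z$ and $t\in[0,\infty]$, there is a $C^\infty$ diffeomorphism $f$ isotopic to $\tau_\nu$ with $h(f)=0$ and $h_{pol}(f)=t$.
\end{corollary}

Let us describe the proof. The shear separates orbits linearly because it turns its fibers at a continuum of different speeds. We first replace it by a continuous skew product over a rotation of $S^3$, in which the fibers move quasi-periodically with only countably many velocities. The velocities become exponentially small as one approaches an invariant torus in the base, and only about $\log n$ of them can be told apart in time $n$. The homotopy class is preserved, because a change of coordinates in $SL(3,\Z)$ can slow down a linear flow on $\T^3$ without changing the degree of a map $\T^3\to S^3$. However, these changes of coordinates produce very fast oscillations near the invariant torus. The second step removes them.

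\setcounter{maintheoremb}{1}
\begin{maintheoremb}\label{TeoSmoothB}
The skew products of $S^3\times S^3$ associated with slow families of maps $\T^3\to S^3$ are topologically conjugate to $C^\infty$ diffeomorphisms.
\end{maintheoremb}

Slow families are defined in subsection \ref{SubSlow}, where the theorem is stated in full. Under the conjugacy, each fiber stays at rest most of the time and catches up during short excursions. In an excursion, a Morse-Smale flow along the Hopf circles is run for a long time, an extremely small perturbation is applied, and the flow is run backwards. This amplifies the perturbation to the required size. Only the perturbation carries the fast oscillations, and it is so small that all of its derivatives are small too. The flow has many fixed points, so the excursion is small in the $C^0$ sense.

Several ingredients come from elsewhere. Amplifying a small perturbation by conjugation with a fixed flow is a key step in the work of P. Berger, N. Gourmelon and M. Helfter \cite{BeGoHe22}, and it is related to the distortion results of \cite{CaFr06} and \cite{Av08}. The use of Liouville frequencies to absorb large conjugacies goes back to \cite{AnKa70}, and frequency vectors with several interlaced Liouville scales appear in \cite{Yo95}. Logarithmic growth produced by a rapidly decreasing sequence of speeds is found in \cite{ArCaMo17}. Finally, we use the short words for unipotent elements of $SL(3,\Z)$ from \cite{LuMoRa93}.

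Some questions are not settled here. On orientable manifolds of dimension at most $3$, an unbounded action on homology implies $h_{pol}(f)\geq1$, by \cite{Ma75}, \cite{CoPu21} and Poincar\'e duality. We do not know whether corollary \ref{CorZero} holds in dimensions $4$ and $5$. Our examples are not analytic, and they say nothing about automorphisms of compact K\"ahler manifolds, for which the question is also asked in \cite{CaPa21}. Lastly, when $J(f)=k\geq2$, products of our examples give $o(f)\leq[(\log n)^k]$, and we do not know whether the exponent can be lowered.

The rest of the paper has three parts.
\begin{itemize}
\item Section \ref{SecPre} recalls generalized entropy, fixes a frequency vector, defines slow families and gives the full statement of theorem \ref{TeoSmooth}.
\item Section \ref{SecLog} derives theorem \ref{TeoLog} from theorem \ref{TeoSmooth}, and then corollaries \ref{CorZero}, \ref{CorJordan} and \ref{CorFlex}.
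\item Section \ref{SecSmooth} contains the proof of theorem \ref{TeoSmooth}.
\end{itemize}

\section{Preliminaries and Statements}\label{SecPre}

\subsection{Orders of growth and generalized entropy}

For positive non-decreasing sequences, we write $[a(n)]\leq[b(n)]$ if $a(n)\leq Cb(n)$ for some constant $C$ and all $n\geq1$. Identifying two sequences when both inequalities hold, we obtain the ordered set $\OG$ of orders of growth. The class of $\log(n+1)$ is written $[\log n]$. The Dedekind-MacNeille completion of $\OG$ is denoted by $\COG$. In it, the supremum of finitely many classes is the class of their sum.

Let $f$ be a continuous map of a compact metric space $(M,d)$, and set
\[d_n(x,y)=\max_{0\leq m<n}d(f^m(x),f^m(y)).\]
Let $g_{f,\e}(n)$ be the least number of open $d_n$-balls of radius $\e$ that cover $M$, and let $s_{f,\e}(n)$ be the largest number of points at mutual $d_n$-distance at least $\e$. The generalized entropy and the polynomial entropy of $f$ are
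\[o(f)=\sup_{\e>0}\,[g_{f,\e}(n)]=\sup_{\e>0}\,[s_{f,\e}(n)]\in\COG,\qquad h_{pol}(f)=\lim_{\e\to0}\limsup_{n\to\infty}\frac{\log g_{f,\e}(n)}{\log n}.\]

\begin{theorem}[Correa-Pujals \cite{CoPu21}]\label{TeoCP}
Topologically conjugate maps have the same generalized entropy. Moreover, $h_{pol}(f)=\inf\{t>0:o(f)\leq[n^t]\}$ and $h(f)=\inf\{t>0:o(f)\leq[e^{tn}]\}$, where $\inf\emptyset=\infty$.
\end{theorem}

We use the round distance on $S^3$, which is bi-invariant, and the maximum distance on products. An element of $S^3$ is identified with the left multiplication that it defines. The torus is $\T^3=\R^3/\Z^3$, and $|\cdot|$ is the maximum norm on vectors. The letters $C$, $C_r$, $C_\e$ denote constants that may change from line to line. We fix a smooth function $\lambda:\R\to[0,1]$ with compact support in $(0,1)$ and equal to $1$ on $[1/4,3/4]$.

\subsection{The frequency vector}\label{SubFreq}

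Let $H=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$ and, for $j\geq1$, let $(q_j,q'_j)$ be the first row of $H^{j!}$. By induction on the exponent, $q_j\geq2^{j!}$ and $q_j+q_j'\leq3^{j!}$.

\begin{lemma}\label{LemFreq}
There exist positive numbers $1=\delta_1>\delta_2>\cdots$ such that
\begin{equation}\label{EqRec}
\delta_j=q_j\delta_{j+1}+q'_j\delta_{j+2}+\delta_{j+3}\quad\text{and}\quad 2^{j!}\leq\delta_j/\delta_{j+1}\leq4^{j!}\quad\text{for all }j\geq1.
\end{equation}
\end{lemma}

\begin{proof}
Given $m$, set the terms of index at least $m$ equal to $1$, define the previous ones by the recurrence, and divide by the first term. This gives a non-increasing sequence in $[0,1]$. A subsequential limit as $m\to\infty$ is non-increasing, starts with $1$ and satisfies the recurrence for all $j$. Hence $q_j\delta_{j+1}\leq\delta_j\leq(q_j+q_j'+1)\delta_{j+1}$, which gives the positivity and the bounds.
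\end{proof}

We fix such a sequence and put $v=(1,\delta_2,\delta_3)$. The derivative in the direction $v$ on $\T^3$ is denoted by $\partial_v$. Let $k_1,k_2,k_3$ be the canonical basis of $\Z^3$ and define
\[k_{j+3}=k_j-q_jk_{j+1}-q_j'k_{j+2}.\]
Then $k_j\cdot v=\delta_j$ for all $j$. Since $1!+\cdots+m!\leq2\,m!$, we have
\begin{equation}\label{EqSize}
16^{-(j-1)!}\leq\delta_j\leq2^{-(j-1)!}\quad\text{and}\quad |k_j|,\,|k_{j+1}|\leq16^{(j-2)!}\quad\text{for all }j\geq2.
\end{equation}
Thus, for large $j$, the speed $\delta_j$ of the angle $k_j\cdot\theta$ along the flow of $v$ is smaller than any given negative power of $|k_j|$ and of $|k_{j+1}|$.

\subsection{Slow families and their skew products}\label{SubSlow}

Let $\T^2_0=\{0\}\times\T^2\subset\T^3$. This torus is invariant under $\theta\mapsto\theta+v$. We say that a $C^\infty$ map $B:\R\times\T^3\to S^3\subset\R^4$ is a \emph{slow family} if, for some $\kappa\in(0,1]$, the following hold.
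\begin{enumerate}
\item[(S1)] $B(t,\cdot)=B(0,\cdot)$ for $t\leq0$, and $B(0,\theta)=1$ for $\theta\in\T^2_0$.
\item[(S2)] $|\partial_vB(t,\theta)|\leq\exp(-t^\kappa)$ for all $\theta$ and all large $t$.
\item[(S3)] For every $r$, the partial derivatives of $B$ of order at most $r$ are bounded by $\exp(t^{1/\kappa})$, for all $\theta$ and all $t$ large enough depending on $r$.
\end{enumerate}

Write the points of $S^3$ as $x=(z_1,z_2)\in\mathbb C^2$, and consider the isometry
\[R(z_1,z_2)=(e^{2\pi\qi\delta_2}z_1,e^{2\pi\qi\delta_3}z_2).\]
The function $\rho=|z_1|^2-|z_2|^2$ divides $S^3$ into the torus $\mathcal T=\{\rho=0\}$ and two open solid tori $V^\pm=\{\pm\rho>0\}$. We define
\[t(x)=\frac1{|\rho(x)|}-3\in[-2,\infty),\qquad \theta(x)=\Big(0,\frac{\arg z_1}{2\pi},\frac{\arg z_2}{2\pi}\Big)\in\T^2_0.\]
These are coordinates on each $V^\pm$ away from its core circle $\{t=-2\}$, and $t\to\infty$ at $\mathcal T$. They satisfy $t(Rx)=t(x)$ and $\theta(Rx)=\theta(x)+v$.

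Given two slow families $B^+$ and $B^-$, we set $\hat B(x)=B^\pm(t(x),\theta(x))$ if $x\in V^\pm$ and $t(x)\geq0$, and $\hat B(x)=1$ at all other points. By (S1), $\hat B$ is smooth outside $\mathcal T$. The \emph{skew product associated with} $(B^+,B^-)$ is
\[F(x,y)=\big(Rx,\ \hat B(Rx)\hat B(x)^{-1}y\big).\]
Although $\hat B$ may be discontinuous on $\mathcal T$, (S2) implies that $\hat B(Rx)\hat B(x)^{-1}\to1$ as $x\to\mathcal T$. Therefore, $F$ is a homeomorphism of $S^3\times S^3$.

The map $x\mapsto\theta(x)-t(x)v$ is a diffeomorphism from the shell
\[\mathcal S=\{x\in V^+:-1<t(x)<0\}\]
onto $\T^3\setminus\T^2_0$. We orient $\T^3$ so that this map preserves orientation, and we define the \emph{degree} of a slow family $B$ as the degree of $B(0,\cdot):\T^3\to S^3$. We can now state theorem \ref{TeoSmoothB} in full.

\begin{maintheorem}\label{TeoSmooth}
Let $B^+$ be a slow family of degree $\nu$, and let $B^-$ be a slow family with $B^-(0,\cdot)\equiv1$. Then the associated skew product $F$ is topologically conjugate to a $C^\infty$ diffeomorphism of $S^3\times S^3$ that is smoothly isotopic to $\tau_\nu$.
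\end{maintheorem}

\section{Proof of theorem \ref{TeoLog}}\label{SecLog}

In this section we take theorem \ref{TeoSmooth} for granted. We need four lemmas. The first one is the lower bound.

\begin{lemma}\label{LemLow}
Let $f$ be a homeomorphism of a closed manifold $M$ such that $f_*$ has infinite order. Then $o(f)\geq[\log n]$.
\end{lemma}

The second one reduces the computation of $o(F)$ to a count of sequences in $S^3$. The \emph{trajectories of length $n$} of a slow family $B$ are the sequences
\[\big(B(t,\theta+mv)\big)_{0\leq m<n},\qquad t\geq0,\quad\theta\in\T^2_0.\]
Let $c_{B,\e}(n)$ be the largest number of them that are $\e$-separated, that is, at mutual distance at least $\e$ in $(S^3)^n$. We put $o(B)=\sup_{\e>0}[c_{B,\e}(n)]$.

\begin{lemma}\label{LemCount}
The skew product associated with $(B^+,B^-)$ satisfies $o(F)=\sup\{o(B^+),o(B^-)\}$.
\end{lemma}

The last two lemmas provide the families. One of them carries the topology, and the other one carries the prescribed growth.

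\begin{lemma}\label{LemDeg}
For every $\nu\in\Z$, there is a slow family $B$ of degree $\nu$ with $o(B)\leq[\log n]$.
\end{lemma}

\begin{lemma}\label{LemFlex}
For every $o\in\CL$, there is a slow family $B$ with $B(0,\cdot)\equiv1$ and $o(B)=o$.
\end{lemma}

\begin{proof}[Proof of theorem \ref{TeoLog}]
If $\nu\neq0$, the condition $o\geq[\log n]$ is necessary by lemma \ref{LemLow}. Assume that it holds, and take $B^+$ from lemma \ref{LemDeg} and $B^-$ from lemma \ref{LemFlex}. If $\nu=0$ and $o\in\CL$ is arbitrary, take $B^+\equiv1$ instead. In both cases, $o(F)=o$ by lemma \ref{LemCount}. By theorem \ref{TeoSmooth}, $F$ is conjugate to a $C^\infty$ diffeomorphism $f$ isotopic to $\tau_\nu$, and $o(f)=o$ by theorem \ref{TeoCP}.
\end{proof}

We now prove the four lemmas.

\begin{proof}[Proof of lemma \ref{LemLow}]
Choose $\e>0$ such that any two continuous self-maps of $M$ at uniform distance at most $3\e$ are homotopic. Partition $M$ into $P\geq2$ sets of diameter less than $\e$. Let $E$ be the set of centers of a cover of $M$ by $g_{f,\e}(n)$ balls of $d_n$-radius $\e$. To each $m\in\{0,\dots,n-1\}$ we attach the function that sends $x\in E$ to the element of the partition containing $f^m(x)$. If $m$ and $m'$ have the same function, the triangle inequality gives $d(f^m(x),f^{m'}(x))<3\e$ for every $x\in M$. Then $f^m_*=f^{m'}_*$, and so $m=m'$. Hence $n\leq P^{g_{f,\e}(n)}$.
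\end{proof}

\begin{proof}[Proof of lemma \ref{LemCount}]
Every point of $S^3\times S^3$ can be written uniquely as $(x,\hat B(x)y)$, and
\[F^m(x,\hat B(x)y)=(R^mx,\hat B(R^mx)y).\]
The sequences $(\hat B(R^mx))_{0\leq m<n}$ are exactly the trajectories of $B^+$ and $B^-$. Taking $y=1$, we obtain $s_{F,\e}(n)\geq c_{B^\pm,\e}(n)$.

For the other inequality, partition $S^3$ into $P$ sets of diameter less than $\e$, and fix a maximal $\e$-separated set of trajectories of each family. We label $(x,\hat B(x)y)$ by the elements of the partition that contain $x$ and $y$, and by one of the chosen trajectories at distance less than $\e$ from $(\hat B(R^mx))_m$. As $R$ is an isometry, two points with the same label are at $d_n$-distance less than $3\e$. Thus $s_{F,3\e}(n)\leq P^2(c_{B^+,\e}(n)+c_{B^-,\e}(n))$.
\end{proof}

\begin{proof}[Proof of lemma \ref{LemDeg}]
We begin with a path in $SL(3,\Z)$ that contracts $v$. Consider the matrices
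\[D=\begin{pmatrix}1&0&0\\0&2&1\\0&1&1\end{pmatrix},\qquad E=\begin{pmatrix}1&-1&0\\0&1&0\\0&0&1\end{pmatrix},\qquad P=\begin{pmatrix}0&1&0\\0&0&1\\1&0&0\end{pmatrix}.\]
Left multiplication by $PD^{-j!}ED^{j!}$ transforms the matrix with rows $k_j,k_{j+1},k_{j+2}$ into the matrix with rows $k_{j+1},k_{j+2},k_{j+3}$. We apply these words one letter at a time, for $j=1,2,\dots$, starting from the identity $M_0$. We obtain matrices
\[M_{i+1}=S_iM_i,\qquad S_i\in\{D,D^{-1},E,P\},\]
whose operator norms satisfy $\|M_i\|\leq3^i$. We say that $i$ belongs to stage $j$ if $S_i$ is one of the $2\,j!+2$ letters of the $j$-th word. In this case $i+1\leq4(1!+\cdots+j!)\leq8\,j!$, and
\[M_iv=\big(\delta,\ H^l(\delta_{j+1},\delta_{j+2})\big)\quad\text{for some }\delta\in\{\delta_j,\delta_{j+3}\}\text{ and }0\leq l\leq j!.\]
The first coordinate of $H^l(\delta_{j+1},\delta_{j+2})$ is the larger one. It at least doubles when $l$ increases by one, and it equals $\delta_j-\delta_{j+3}$ when $l=j!$. Hence
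\begin{equation}\label{EqSpeed}
|H^l(\delta_{j+1},\delta_{j+2})|\leq2^{l-j!}\delta_j\quad\text{and}\quad|M_iv|\leq\delta_j.
\end{equation}

We claim that, for $0<\eta\leq1/2$, the set $\Sigma=\{M_iv:i\geq0\}$ is covered by $C\log(1/\eta)$ closed balls of radius $\eta$. Let $j$ be the largest index with $\delta_j>\eta$. The stages after $j$ give vectors in the ball of radius $\eta$ around $0$. By \eqref{EqRec}, the stages before $j$ give at most
\[4(1!+\cdots+(j-1)!)\leq4\log_2(1/\delta_j)\leq4\log_2(1/\eta)\]
vectors. By \eqref{EqSpeed}, all but $2\log_2(1/\eta)+2$ vectors of stage $j$ are within $\eta$ of $(\delta_j,0,0)$ or of $(\delta_{j+3},0,0)$. This proves the claim.

Now let $b:\T^3\to S^3$ be a smooth map of degree $\nu$ that equals $1$ outside a ball disjoint from $\T^2_0$. For each $S\in\{D,D^{-1},E,P\}$, the maps $b$ and $b\circ S$ have the same degree. By Hopf's theorem, there is a smooth homotopy $b_S:[0,1]\times\T^3\to S^3$ from $b$ to $b\circ S$, which we take stationary near both ends. We define $B(t,\cdot)=b$ for $t\leq0$, and
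\[B(i+s,\theta)=b_{S_i}(s,M_i\theta)\qquad\text{for }i\geq0\text{ and }s\in[0,1].\]
This map is smooth and satisfies (S1). If $t\in[i,i+1]$ and $i$ belongs to stage $j$, then $t\leq8\,j!$ and $|\partial_vB|\leq C\delta_j\leq C2^{-(j-1)!}$. The derivatives of order at most $r$ are bounded there by $C_r3^{ri}$. So (S2) and (S3) hold with $\kappa=1/2$.

Every trajectory of $B$ has the form $(b_S(s,\varphi+mw))_{0\leq m<n}$ with $s\in[0,1]$, $\varphi\in\T^3$ and $w\in\Sigma$. Two of them with the same $S$ are at distance at most
\[C\big(|s-s'|+d(\varphi,\varphi')+n|w-w'|\big).\]
There are four choices of $S$, and $(s,\varphi)$ ranges over a fixed compact set. The claim, with $\eta$ a small multiple of $\e/n$, gives $c_{B,\e}(n)\leq C_\e\log(n+1)$.
\end{proof}

\begin{proof}[Proof of lemma \ref{LemFlex}]
Write $o=\sup_{i\geq1}[a_i(n)]$, with $[a_i(n)]\in\LI$ and $a_i(1)=2$. Put $p_i(l)=\lfloor\log_2a_i(2^l)\rfloor\geq1$. By linear invariance, there are integers $D_i$ such that $0\leq p_i(l+1)-p_i(l)\leq D_i$. Choose $l_i\geq\max\{i,10\}$ such that $p_i(l)\leq l^2$ for all $l\geq l_i$, and let
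\[\Lambda_i=\{l\geq l_i:p_i(l)>p_i(l-1)\}.\]
For each $i$ and each $l\in\Lambda_i$, we build a block of $B$ whose trajectories of length $2^l$ spell all the binary words of length $p=p_i(l)$.

Let $(e_m)_{m\in\Z}$ be a de Bruijn sequence \cite{Br46}, that is, a binary sequence of period $2^p$ in which the words of length $p$ starting at $0,\dots,2^p-1$ are all different. The function
\[W(x)=\sum_{m\in\Z}e_m\lambda(x-m)\]
has period $2^p$, takes values in $[0,1]$, and has derivatives bounded independently of $p$.

Let $j\geq2$ be the smallest index with $\delta_j\leq p2^{-l-p}$. By \eqref{EqSize} we have $(j-2)!\leq l+p\leq2l^2$, and so $(j-1)!\leq2((j-2)!)^2\leq8l^4$. Let $N$ be the smallest integer such that $\sigma=2^pN\delta_j$ is at least $p2^{-l}$. Then
\[p2^{-l}\leq\sigma\leq2p2^{-l}\leq1/2\qquad\text{and}\qquad|Nk_j|\leq|k_j|/\delta_j\leq\exp(Cl^4).\]
The block $(i,l)$ is
\[B(t,\theta)=\exp\Big(\frac{\qi}{i}\,\lambda(s)\,W(2^pNk_j\cdot\theta)\Big)\qquad\text{for }t=l+\frac{i-1+s}{l},\quad s\in[0,1],\]
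where $\qi$ is the imaginary unit. Since $i\leq l$, different blocks occupy intervals with disjoint interiors. We set $B=1$ for all other values of $t$. For $t\in[l,l+1]$, we have $|\partial_vB|\leq Cl^22^{-l}$, and the derivatives of order at most $r$ are bounded by $\exp(C_rl^4)$. Thus $B$ is a slow family with $\kappa=1/5$.

The vector $k_j$ is not a multiple of $(1,0,0)$, because $k_j\cdot v$ is not an integer. So $k_j\cdot\theta$ takes every value as $\theta$ ranges over $\T^2_0$, and the trajectories of the block $(i,l)$ are exactly the sequences
\begin{equation}\label{EqTraj}
m\mapsto\exp\Big(\frac{\qi}{i}\,\lambda(s)\,W(x+m\sigma)\Big),\qquad s\in[0,1],\quad x\in[0,2^p).
\end{equation}
Fix $i$ and $n$. Let $l'$ satisfy $2^{l'}\leq n<2^{l'+1}$, and put $p'=p_i(l')$. Then $2^{p'}\leq a_i(n)\leq2^{p'+D_i+1}$.

We first bound $c_{B,1/i}(n)$ from below. Suppose that $\Lambda_i$ has an element $l\leq l'$, and take the largest one, so that $p_i(l)=p'$. In the block $(i,l)$, the points $m\sigma$ with $0\leq m<n$ have gaps at most $1/2$, and the last one is at least $p'-1/2$. So they meet every interval $[h+1/4,h+3/4]$ with $h=0,\dots,p'-1$. Hence the trajectories \eqref{EqTraj} with $s=1/2$ and $x=0,\dots,2^{p'}-1$ are $1/i$-separated, and $c_{B,1/i}(n)\geq2^{p'}$. If there is no such $l$, then $p'\leq p_i(l_i)$, which does not depend on $n$. We conclude that $[c_{B,1/i}(n)]\geq[a_i(n)]$ for every $i$, and so $o(B)\geq o$.

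For the upper bound, fix $\e>0$. We count the $\e$-separated trajectories in the blocks with first index $i$, with constants that may depend on $\e$ and $i$. The sequence \eqref{EqTraj} is uniformly Lipschitz in $(s,x)$, so the block $(i,l)$ contributes at most $C2^{p_i(l)}$. As $p_i$ is strictly increasing on $\Lambda_i$, the blocks with $l\leq l'+2$ contribute at most $C2^{p'}$ in total. In a block with $l=l'+h$ and $h\geq3$, we have
\[n\sigma\leq4\cdot2^{-h}(p'+hD_i)\leq p'/2+2D_i.\]
A trajectory of any of these blocks is therefore determined by the numbers $s$, $x-\lfloor x\rfloor$ and $n\sigma$, together with the word formed by the $\lceil p'/2\rceil+2D_i+1$ letters starting at $e_{\lfloor x\rfloor}$. For a fixed word, it is uniformly Lipschitz in the three numbers. All these blocks together contribute at most $C(p'+1)2^{p'/2}\leq C2^{p'}$.

Finally, the constant trajectory $1$ and the trajectories of all the blocks with $i>1/\e$ are at mutual distance less than $\e$. Hence
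\[c_{B,\e}(n)\leq1+C_\e\sum_{i\leq1/\e}a_i(n),\]
and $o(B)\leq o$.
\end{proof}

It remains to deduce the corollaries. We use the inequality $g_{f_1\times f_2,\e}(n)\leq g_{f_1,\e}(n)\,g_{f_2,\e}(n)$, and the fact that $g_{f,\e}(n)$ is constant in $n$ when $f$ is an isometry.

\begin{proof}[Proof of corollary \ref{CorZero}]
Theorem \ref{TeoLog}, with $\nu=1$ and $o=[\log n]$, gives the example in dimension $6$. In higher dimension, we take its product with the identity of a sphere. The lower bound $o(f)\geq[\log n]$ and the last assertion follow from lemma \ref{LemLow}.
\end{proof}

\begin{proof}[Proof of corollary \ref{CorJordan}]
If (2) holds, then $h(f)=0$. By Yomdin's theorem, the eigenvalues of $f_*$ have modulus at most one. They are the roots of a monic integer polynomial and they are not zero, so they are roots of unity by Kronecker's theorem.

If (1) holds, the $\Q[X]$-module defined by $U$ is a direct sum of modules $\Q[X]/(\Phi_q^{k+1})$, where $\Phi_q$ is a cyclotomic polynomial and $k\geq0$. By the K\"unneth formula, it is enough to realize each of them in positive degree and then take the product of the maps. Let $f_0$ be the diffeomorphism of $S^3\times S^3$ from corollary \ref{CorZero}. The $k$-th tensor power of its action on $H_3$ is unipotent and its powers grow like $n^k$, so it has a Jordan block of size $k+1$. The cyclic permutation of the factors of $(S^2)^q$ is an isometry, and its action on $H_2$ has $\Q[X]/(\Phi_q)$ as a summand. Comparing Jordan forms over $\mathbb C$, we see that the tensor product of these two summands is $\Q[X]/(\Phi_q^{k+1})$. It is a summand of the action in degree $3k+2$ of the product of the permutation with $k$ copies of $f_0$. This product has generalized entropy at most $[(\log n)^k]$.
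\end{proof}

\begin{proof}[Proof of corollary \ref{CorFlex}]
Apply theorems \ref{TeoLog} and \ref{TeoCP} with $o=[\log n]$ if $t=0$, with $o=[n^t]$ if $0<t<\infty$, and with $o=\sup(\Pol)$ if $t=\infty$.
\end{proof}

\section{Proof of theorem \ref{TeoSmooth}}\label{SecSmooth}

We shall replace a slow family of translations of $S^3$ by a family of diffeomorphisms that is close to it in the $C^0$ sense, and whose velocity along $v$ is small in the $C^\infty$ sense. A family of diffeomorphisms is called smooth if it is jointly $C^\infty$ in the parameters and in the point $y\in S^3$. Derivatives with respect to points of $S^3$ are taken in a fixed finite atlas.

\begin{lemma}\label{LemG}
Let $B$ be a slow family. There is a smooth family $G(t,\theta)$, $(t,\theta)\in\R\times\T^3$, of diffeomorphisms of $S^3$ with the following properties.
\begin{enumerate}
\item $G(t,\theta)=B(t,\theta)$ for $t\leq0$.
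\item $d(G(t,\theta)(y),B(t,\theta)y)\to0$ as $t\to\infty$, uniformly in $\theta$ and $y$.
\item Every partial derivative in $(t,\theta,y)$, of any order $r\geq0$, of the vector field $\xi=(\partial_vG)\circ G^{-1}$ is $O(t^{-N})$ as $t\to\infty$, for every $N$ and uniformly in $\theta$ and $y$.
\end{enumerate}
\end{lemma}

This lemma rests on two others. The first one describes a single excursion, which is a path from the identity to a small translation $\gamma$. The part of its velocity that depends on $\gamma$ is exponentially small in a parameter $T$, while the remaining part is only linear in $T$.

\begin{lemma}\label{LemPath}
There is $c>0$ such that, for every $j\geq1$, there is a smooth family $\Gamma_j(u,\gamma,T)$ of diffeomorphisms of $S^3$, defined for $u\in[0,1]$, $T\in\R$ and $\gamma\in S^3$ with $d(\gamma,1)<c/j$, with the following properties.
\begin{enumerate}
\item $\Gamma_j=\id$ for $u\leq1/4$, and $\Gamma_j=\gamma$ for $u\geq3/4$. Also, $\Gamma_j(u,1,0)=\id$ for all $u$.
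\item $\Gamma_j(u,\gamma,T)$ moves every point by at most $38\pi/j$.
\item There are smooth families of vector fields $Z_j(u)$ and $Y_j(u,\gamma)$, with $Y_j(u,1)=0$ and with $C^r$ norms in $(u,\gamma,y)$ at most $C_rj^r$, such that
\[(\partial_u\Gamma_j)\circ\Gamma_j^{-1}=T\,Z_j(u)+e^{-T}\,Y_j(u,\gamma).\]
\end{enumerate}
\end{lemma}

The excursions will take place in flow boxes of $v$. For $j\geq4$, let $Q_j\subset\T^3$ be the open set of points $\theta$ for which there is $(u,\zeta)\in(0,1)^2$ with
\[k_j\cdot\theta=\frac12+\frac u4,\qquad k_{j+1}\cdot\theta=\frac\zeta4+\frac{\delta_{j+1}}{4\delta_j}\,u\pmod 1.\]
On $Q_j$, the functions $u$ and $\zeta$ are locally affine, and by \eqref{EqSize} they satisfy
\begin{equation}\label{EqBox}
\partial_vu=4\delta_j,\qquad\partial_v\zeta=0,\qquad|\nabla u|,\,|\nabla\zeta|\leq C\,16^{(j-2)!}.
\end{equation}
The segment of flow line in $Q_j$ through $\theta$ has endpoints
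\[\theta^-=\theta-\frac{u}{4\delta_j}\,v\qquad\text{and}\qquad\theta^+=\theta+\frac{1-u}{4\delta_j}\,v.\]
We have $Q_j\cap Q_{j+1}=\emptyset$, since $k_{j+1}\cdot\theta$ lies in $(0,1/2)$ on $Q_j$ and in $(1/2,3/4)$ on $Q_{j+1}$. Let $K_j\subset Q_j$ be the compact set where $u,\zeta\in[1/4,3/4]$. The next lemma gives a map $\theta\mapsto\theta+w_j(\theta)v$ that is locally constant along the flow lines outside $K_j$.

\begin{lemma}\label{LemTime}
For every $j\geq4$, there is a smooth function $w_j:\T^3\to[0,2/\delta_{j+1}]$ such that $\partial_vw_j=-1$ outside $K_j$ and $\|w_j\|_{C^r}\leq\exp(C_r\,j!)$ for all $r$.
\end{lemma}

We first show how the theorem follows from lemma \ref{LemG}.

\begin{proof}[Proof of theorem \ref{TeoSmooth}]
Let $G^\pm$ be the families that lemma \ref{LemG} associates with $B^\pm$, and let $\xi^\pm$ be their vector fields. For $\sigma\in[0,1]$, put
\[\Phi^\pm(t,\theta,\sigma)=G^\pm(t,\theta+\sigma v)\circ G^\pm(t,\theta)^{-1}.\]
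This is the solution of $\partial_\sigma\Phi^\pm=\xi^\pm(t,\theta+\sigma v)\circ\Phi^\pm$ that starts at the identity. We apply Gronwall's inequality to this equation and to its variational equations. By property (3), the map $\Phi^\pm(t,\theta,\sigma)(y)-y\in\R^4$ and all of its partial derivatives are $O(t^{-N})$ for every $N$.

Near $\mathcal T$, the pair $(\rho,\theta)$ is a system of smooth coordinates, and $\partial_\rho=\mp(t+3)^2\partial_t$ on $V^\pm$. So all the derivatives of $\Phi^\pm(t(x),\theta(x),\sigma)(y)-y$ in $(x,\sigma,y)$ tend to zero as $x\to\mathcal T$. In other words, the two families extend smoothly across $\mathcal T$ by the identity.

Take a smooth function $\beta:\R\to[0,1]$ with $\beta=1$ on $(-\infty,-1]$, $\beta=0$ on $[0,\infty)$ and $\beta'<0$ on $(-1,0)$. For $s\in[0,1]$, define
\[f_s(x,y)=\Big(Rx,\ \Phi^\pm\big(t(x),\theta(x),1-s+s\beta(t(x))\big)(y)\Big)\qquad\text{for }x\in V^\pm,\]
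and $f_s(x,y)=(Rx,y)$ for $x$ in $\mathcal T$ or in a core circle. By (S1) and property (1), $f_s(x,y)=(Rx,y)$ whenever $t(x)\leq-1$. Thus $(f_s)$ is a smooth isotopy of $C^\infty$ diffeomorphisms. Let $f=f_0$.

We claim that $f$ is conjugate to $F$. Define
\[\Psi(x,y)=\big(x,\ G^\pm(t(x),\theta(x))(\hat B(x)^{-1}y)\big)\]
if $x\in V^\pm$ and $t(x)\geq0$, and $\Psi(x,y)=(x,y)$ otherwise. This map is a bijection, and it is continuous by properties (1) and (2). So it is a homeomorphism. Where $t(x)\geq0$, both $f\circ\Psi$ and $\Psi\circ F$ send $(x,y)$ to
\[\big(Rx,\ G^\pm(t(x),\theta(x)+v)(\hat B(x)^{-1}y)\big).\]
Elsewhere, both send it to $(Rx,y)$. This proves the claim.

To identify the isotopy class, note that $f_1(x,y)=(Rx,A(x)y)$ for a smooth map $A:S^3\to S^3$. This map equals $1$ outside the shell $\mathcal S$, and on $\mathcal S$ it is
\[A(x)=B^+\big(0,\ \theta(x)+\beta(t(x))v\big).\]
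The map $x\mapsto\theta(x)+\beta(t(x))v$ is an orientation preserving diffeomorphism from $\mathcal S$ onto $\T^3\setminus\T^2_0$. Counting the preimages of a regular value different from $1$, we obtain $\deg A=\nu$. By Hopf's theorem, $A$ is smoothly homotopic to $x\mapsto x^\nu$. As $R$ is isotopic to the identity, $f_1$ is smoothly isotopic to $\tau_\nu$, and so is $f$.
\end{proof}

We now prove the three lemmas, leaving lemma \ref{LemG} for the end.

\begin{proof}[Proof of lemma \ref{LemPath}]
Every $\gamma$ near $1$ can be written as $\exp(s_3\mathbf k)\exp(s_2\mathbf j)\exp(s_1\qi)$, where $s_1,s_2,s_3$ are smooth functions of $\gamma$ that vanish at $1$. We choose $c$ so that these functions are defined on the closed ball of radius $c$, and so that $d(\gamma,1)<c/j$ implies $|s_1|,|s_2|,|s_3|\leq1/j$.

Consider one of the three factors. It is the time $s$ map of a unit vector field $X$ whose orbits are the circles of a Hopf fibration, with $s\in\{s_1,s_2,s_3\}$. Cover the base of the fibration by two open discs, and lift a subordinate partition of unity to functions $\omega_1,\omega_2$ on $S^3$. The factor is then the composition of the time one maps of $s\omega_1X$ and $s\omega_2X$.

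Let $\omega$ be one of these functions and $\mathcal U$ the corresponding open solid torus. On $\mathcal U$, choose an angle $\alpha\in\R/2\pi\Z$ with $X\alpha=1$. On each circle, $z=\tan(j\alpha/2)$ defines a $j$-fold covering of the projective line. The vector fields
\[X^+=\frac{1+\cos j\alpha}{j}\,X,\qquad X^-=\frac{1-\cos j\alpha}{j}\,X,\qquad X^0=\frac{\sin j\alpha}{j}\,X\]
project to $\partial_z$, $z^2\partial_z$ and $z\partial_z$, respectively. Put $\phi=js\omega/2$. This function is constant on each circle, and $|\phi|\leq1/2$. The time one map of $s\omega X$ projects to the M\"obius transformation with matrix
\[\begin{pmatrix}\cos\phi&\sin\phi\\-\sin\phi&\cos\phi\end{pmatrix}
=\begin{pmatrix}1&\tan\frac\phi2\\0&1\end{pmatrix}\begin{pmatrix}1&0\\-\sin\phi&1\end{pmatrix}\begin{pmatrix}1&\tan\frac\phi2\\0&1\end{pmatrix}.\]
Consequently, it is the composition of the time one maps of
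\[\tan(\phi/2)\,X^+,\qquad\sin(\phi)\,X^-,\qquad\tan(\phi/2)\,X^+.\]
Indeed, on each circle both maps lift the same M\"obius transformation, depend continuously on $\phi$, and are the identity for $\phi=0$. The three fields vanish outside $\supp\omega$, so they extend smoothly to $S^3$.

Altogether, we have written $\gamma=E_{18}\circ\cdots\circ E_1$, where $E_m$ is the time one map of a field $Y^m(\gamma)$ of the form above, and $Y^m(1)=0$. For each $m$, let $\hat\omega$ be a smooth function with compact support in $\mathcal U$, constant on the circles and equal to $1$ on $\supp\omega$. Define $Z^m=-\hat\omega X^0$ if $Y^m$ is a multiple of $X^+$, and $Z^m=\hat\omega X^0$ if it is a multiple of $X^-$. The flow $\psi^m_T$ of $Z^m$ does not depend on $\gamma$. The map $z\mapsto e^{-T}z$ sends $\partial_z$ to $e^{-T}\partial_z$, and the map $z\mapsto e^Tz$ sends $z^2\partial_z$ to $e^{-T}z^2\partial_z$. Therefore,
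\begin{equation}\label{EqEigen}
(\psi^m_T)_*Y^m(\gamma)=e^{-T}\,Y^m(\gamma).
\end{equation}
The functions $\omega$, $\hat\omega$ and $\alpha$ do not depend on $j$, so the $C^r$ norms of $Y^m$ and $Z^m$ in $(\gamma,y)$ are at most $C_rj^r$. Each of these fields is tangent to the circles of a Hopf fibration, and it vanishes at $j$ equally spaced points of every circle. So its flow moves points by at most $2\pi/j$, at all times.

Take disjoint closed intervals $I_1<\cdots<I_{18}$ in $(1/4,3/4)$. Choose smooth functions $h_m$ and $\ell_m$, independent of $j$, such that $h_m$ has support in the interior of $I_m$, $\ell_m$ is $0$ to the left of $I_m$ and $1$ to its right, and $h_m=1$ on $\supp\ell_m'$. For $u\in I_m$, define
\[\Gamma_j(u,\gamma,T)=\psi^m_{Th_m(u)}\circ\exp\big(\ell_m(u)Y^m(\gamma)\big)\circ E_{m-1}\circ\cdots\circ E_1,\]
where $\exp$ denotes the time one map. Extend $\Gamma_j$ continuously so that it is locally constant in $u$ outside these intervals. Property (1) is clear. Property (2) holds because $\Gamma_j$ is a composition of at most $19$ maps of the flows above. By \eqref{EqEigen}, property (3) holds with
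\[Z_j(u)=\sum_mh_m'(u)Z^m\qquad\text{and}\qquad Y_j(u,\gamma)=\sum_m\ell'_m(u)Y^m(\gamma).\qedhere\]
\end{proof}

\begin{proof}[Proof of lemma \ref{LemTime}]
Fix a smooth function $\eta:\R\to[0,1]$ with support in $[1/4,3/4]$ and equal to $1$ on $[1/3,2/3]$. Let $\eta_j=\eta(u)\eta(\zeta)$ on $Q_j$ and $\eta_j=0$ elsewhere, and put
\[I(\theta,s)=\int_0^s\eta_j(\theta+s'v)\,ds'.\]
We claim that $I(\theta,2/\delta_{j+1})\geq1$ for every $\theta$. A flow line meets $\{k_j\cdot\theta=1/2\}$ at intervals of time $1/\delta_j$. Between two consecutive meetings, $k_{j+1}\cdot\theta$ advances by $\delta_{j+1}/\delta_j<1/12$. Hence there is a meeting with $k_{j+1}\cdot\theta\in[1/12,1/6]$ before time $1/\delta_{j+1}+2/\delta_j$. The flow line then crosses $Q_j$ with $\zeta\in[1/3,2/3]$, and leaves it before time $2/\delta_{j+1}$. During the crossing, $\eta_j=1$ for a time at least $1/(12\delta_j)\geq1$. This proves the claim.

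Let $\lambda_0=\lambda/\int\lambda$, and define
\[w_j(\theta)=\int_\R s\,\lambda_0(I(\theta,s))\,\eta_j(\theta+sv)\,ds.\]
Since $\partial_sI=\eta_j(\theta+sv)$, the claim shows that $\lambda_0(I(\theta,s))\eta_j(\theta+sv)\,ds$ is a probability measure on $[0,2/\delta_{j+1}]$. So $w_j$ is smooth and takes values in this interval. If $\theta\notin K_j$ and $h$ is small, then $I(\theta+hv,s)=I(\theta,s+h)$, and a change of variables gives $w_j(\theta+hv)=w_j(\theta)-h$. The bound on the derivatives follows by differentiating under the integral, using \eqref{EqBox} and $1/\delta_{j+1}\leq16^{j!}$.
\end{proof}

\begin{proof}[Proof of lemma \ref{LemG}]
Let $\kappa$ be the constant in (S2) and (S3), and put
\[t_j=\big((j+2)!\big)^{1/\kappa},\qquad N_j=t_{j+2}^{1/\kappa},\qquad T_j=N_j^2,\qquad\e_j=C\,16^{(j+1)!}e^{-(j+2)!},\]
where $C$ is a large constant. Fix $j_0\geq4$ such that (S2) holds for $t\geq t_{j_0}$ and $\e_j<c/j$ for all $j\geq j_0$. By (S2) and \eqref{EqSize},
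\begin{equation}\label{EqDrift}
d\big(B(t,\theta+sv),B(t,\theta)\big)\leq\e_j\qquad\text{if }j\geq j_0,\ t\geq t_j\text{ and }|s|\leq3/\delta_{j+2}.
\end{equation}
For $j\geq j_0$, choose smooth functions $\chi_j,\mu_j:\R\to[0,1]$ such that:
\begin{itemize}
\item $\mu_j$ has compact support in $(t_j,t_{j+2})$ and equals $1$ on $\supp\chi_j$;
\item $\sum_j\chi_j\leq1$, with equality on $[t_{j_0+1},\infty)$;
\item their derivatives of each order are bounded independently of $j$.
\end{itemize}
Consider the open sets $\mathcal Q_j=(t_j,t_{j+2})\times Q_j$ and their compact subsets $\mathcal K_j=\supp\chi_j\times K_j$. The sets $\mathcal Q_j$ are pairwise disjoint, because $Q_j\cap Q_{j+1}=\emptyset$ and the intervals with non-consecutive indices are disjoint.

\smallskip
\emph{Step 1: concentrating the motion in the boxes.} Let
\[w(t,\theta)=\sum_{j\geq j_0}\chi_j(t)w_j(\theta)\qquad\text{and}\qquad\tilde B(t,\theta)=B\big(t,\theta+w(t,\theta)v\big).\]
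Then $\tilde B=B$ for $t\leq t_{j_0}$. For $t\geq t_{j_0+1}$ we have $1+\partial_vw=\sum_j\chi_j(1+\partial_vw_j)$. By lemma \ref{LemTime},
\begin{equation}\label{EqRest}
\partial_v\tilde B(t,\theta)=0\qquad\text{if }t\geq t_{j_0+1}\text{ and }(t,\theta)\notin\textstyle\bigcup_j\mathcal K_j.
\end{equation}
For $t<t_{j+2}$, only the indices up to $j+1$ contribute to $w$. In this region, $0\leq w\leq2/\delta_{j+2}$ and the $C^r$ norm of $w$ is at most $\exp(C_r(j+1)!)$.

\smallskip
\emph{Step 2: inserting the excursions.} For $j>j_0$ and $(t,\theta)\in\mathcal Q_j$, let
\[\gamma=\tilde B(t,\theta^+)\,\tilde B(t,\theta^-)^{-1}\qquad\text{and}\qquad T=T_j\,\mu_j(t)\,\lambda(\zeta).\]
By \eqref{EqDrift} and the bound on $w$, we have $d(\gamma,1)\leq\e_j<c/j$. So we can define
\[G(t,\theta)=\Gamma_j(u,\gamma,T)\circ\tilde B(t,\theta^-)\qquad\text{on }\mathcal Q_j,\quad j>j_0,\]
and $G=\tilde B$ everywhere else.

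Let us check that $G$ is smooth. As the boxes are disjoint, \eqref{EqRest} gives $\partial_v\tilde B=0$ on $\mathcal Q_j\setminus\mathcal K_j$. Hence $\tilde B(t,\theta)=\tilde B(t,\theta^-)$ for $u\leq1/4$, and $\tilde B(t,\theta)=\tilde B(t,\theta^+)$ for $u\geq3/4$. In both regions $G=\tilde B$, by property (1) of lemma \ref{LemPath}. If $t\notin\supp\chi_j$ or $\zeta\notin[1/4,3/4]$, then $\tilde B(t,\cdot)$ is constant on the whole segment from $\theta^-$ to $\theta^+$, and $\gamma=1$. In particular,
\begin{equation}\label{EqFull}
\gamma\neq1\quad\text{implies}\quad T=T_j.
\end{equation}
Moreover, if $t\notin\supp\mu_j$ or $\zeta\notin\supp\lambda$, then $\gamma=1$ and $T=0$, and again $G=\tilde B$. Thus $G$ differs from $\tilde B$ only on a compact subset of each $\mathcal Q_j$. These sets form a locally finite family, so $G$ is smooth.

Property (1) is clear. Let $t\in(t_j,t_{j+2})$. By \eqref{EqDrift}, $\tilde B(t,\theta)$ is within $\e_j$ of $B(t,\theta)$, and so is $\tilde B(t,\theta^-)$ when $\theta\in Q_j$. Since $\Gamma_j$ moves points by at most $38\pi/j$, property (2) follows.

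\smallskip
\emph{Step 3: estimating the velocity.} For $t\geq t_{j_0+2}$, \eqref{EqRest} shows that $\xi$ vanishes outside compact subsets of the boxes $\mathcal Q_j$ with $j>j_0$. In $\mathcal Q_j$, the quantities $\theta^-$, $\gamma$ and $T$ are constant along the flow of $v$. We use \eqref{EqBox} and property (3) of lemma \ref{LemPath}. By \eqref{EqFull} and $Y_j(u,1)=0$, we may replace $e^{-T}$ by $e^{-T_j}$, and we obtain
\begin{equation}\label{EqXi}
\xi=4\delta_j\Big(T_j\,\mu_j(t)\,\lambda(\zeta)\,Z_j(u)+e^{-T_j}\,Y_j(u,\gamma)\Big).
\end{equation}

The first term in parentheses depends on $\theta$ only through $u$ and $\zeta$. By \eqref{EqBox}, its $C^r$ norm is at most $C_rT_jj^r16^{r(j-2)!}$. Since $\log T_j=2\kappa^{-2}\log((j+4)!)=O(j\log j)$, this is at most $\exp(C_r(j-2)!)$.

For the second term, (S3) bounds the $C^r$ norm of $B$ on $\{t\leq t_{j+2}\}$ by $C_r\exp(N_j)$. As $N_j\geq(j+4)!$, the $C^r$ norm of $w$ on this region is at most $\exp(C_rN_j)$. By \eqref{EqSize} and \eqref{EqBox}, the derivatives of the locally affine maps $\theta\mapsto\theta^\pm$ are at most $\exp(CN_j)$. By the chain rule, the $C^r$ norm of $Y_j(u,\gamma)$ in $(t,\theta,y)$ is at most $\exp(C_rN_j)$. Since $T_j=N_j^2$, the second term has $C^r$ norm at most $1$ for large $j$.

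Combining these estimates with \eqref{EqSize} and \eqref{EqXi}, we find that, for each $r$ and all large $j$,
\[\|\xi\|_{C^r(\mathcal Q_j\times S^3)}\leq2^{-(j-1)!}\exp\big(C_r(j-2)!\big)\leq2^{-(j-1)!/2}.\]
On $\mathcal Q_j$ we have $\log t\leq\log t_{j+2}=O(j\log j)$. So the last bound is $O(t^{-N})$ for every $N$, which is property (3).
\end{proof}

\end{document}
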